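# Traces on cores of self-similar C\*-algebras: arbitrary overlaps and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajiwara and Watatani listed the extreme traces on the core of the C\*-algebra of a self-similar map, assuming a continuous left inverse, finite branch and postcritical sets, and no branch relations. We replace all these assumptions by one: the proportion of level-$n$ cylinders that contain a branch value is $o((\log n)/n)$. This rate is sharp. There is a $C^\infty$ planar system with rate $O((\log n)/n)$ whose trace simplex contains every metrizable Choquet simplex as a closed face. For real-analytic systems, including self-affine ones, we classify the traces with no assumption on overlaps or branching.

## 1. Introduction

A *system* is a compact metric space $K$ with more than one point, together with injective contractions $\gamma_1,\dots,\gamma_N:K\to K$ such that $K=\bigcup_i\gamma_i(K)$. For a word $w=w_1\cdots w_n$ over $\Sigma=\{1,\dots,N\}$, put $\gamma_w=\gamma_{w_1}\circ\cdots\circ\gamma_{w_n}$ and call $K_w=\gamma_w(K)$ a *cylinder*. Every cylinder is infinite, and every nonempty open subset of $K$ contains a cylinder. The Hutchinson measure $\mu_H$ is the image of the uniform Bernoulli measure under the coding map $\Sigma^{\mathbb N}\to K$.

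Let $\mathcal G=\{(\gamma_i y,y):y\in K,\ i\in\Sigma\}$. Following [KW1], $X=C(\mathcal G)$ is a correspondence over $C(K)$ with
$$(a\xi a')(x,y)=a(x)\xi(x,y)a'(y),\qquad (\xi|\eta)(y)=\sum_i\overline{\xi(\gamma_iy,y)}\,\eta(\gamma_iy,y).$$
The *core* $\mathcal F$ is the gauge-fixed subalgebra of the Cuntz–Pimsner algebra $\mathcal O_\gamma$ of $X$. We write $T(\mathcal F)$ for its simplex of tracial states.

Put $e_i(y)=\#\{j:\gamma_jy=\gamma_iy\}$. The sets of *branch values* and *branch points* are
$$C=\{y:e_i(y)\ge2\text{ for some }i\},\qquad B=\{\gamma_iy:e_i(y)\ge2\}.$$
Let $S\subset B$ be the closed set of first coordinates of the points of $\mathcal G$ at which $(\gamma_iy,y)\mapsto e_i(y)$ is discontinuous. If $C$ has empty interior, then $S=B$. In general the two sets can differ, as pointed out in [MMS].

Each $b\in S$ and $r\ge0$ gives a finite-dimensional extreme trace $\tau^{(b,r)}$. If $\mu_H(C)=0$, then $\mu_H$ gives a trace $\tau^\infty$. Both are defined in Section 2.

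### Previous results

Kajiwara and Watatani [KW2, Theorem 7.8] proved that the extreme tracial states are exactly $\tau^\infty$ and the $\tau^{(b,r)}$, under three assumptions:

1. The $\gamma_i$ are the inverse branches of a continuous map $h:K\to K$.
2. The set $B$ and the postcritical set $\bigcup_{k\ge1}h^k(B)$ are finite.
3. These two sets are disjoint.

These assumptions imply the open set condition. In [KW3] the same authors classified the ideals of the core and identified the factors of the discrete traces, allowing an infinite postcritical set but keeping the other assumptions. I know of no classification of the traces on these cores for overlapping systems or infinite branch sets.

More is known about KMS states of the gauge action. They were classified under an orbit escape condition by Izumi, Kajiwara and Watatani [IKW] (see also [dC]), and for systems with a finite Markov partition by Mampusti, Mundey and Seaton [MMS]. These results do not determine the traces on the core; see the final remark of this paper.

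### New results

For a closed set $Z\subset K$ put
$$\varepsilon_n(Z)=N^{-n}\,\#\{w\in\Sigma^n:K_w\cap Z\ne\emptyset\},\qquad \varepsilon_n=\varepsilon_n(C).$$
The sequence $\varepsilon_n(Z)$ decreases to $\mu_H(Z)$.

**Theorem A.** *Suppose that $\varepsilon_n=o((\log n)/n)$, or that $C$ is countable. Then every finite trace on $\mathcal F$ is uniquely of the form*
$$\tau=\sum_{r\ge0}\int_B\tau^{(b,r)}\,d\kappa_r(b)+c\,\tau^\infty,$$
*where $c\ge0$ and the $\kappa_r$ are positive measures with $\sum_r\kappa_r(B)<\infty$. The extreme tracial states are exactly $\tau^\infty$ and the $\tau^{(b,r)}$ with $b\in B$, $r\ge0$. The open set condition alone implies the first hypothesis.*

Call a system *analytic* if $K\subset\mathbb R^d$ and each $\gamma_i$ extends real-analytically to a neighbourhood of $K$, with $D\gamma_i(x)$ invertible and of norm less than $1$ for all $x\in K$. No conformality or separation is assumed.

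**Theorem B.** *For every analytic system, the extreme tracial states of $\mathcal F$ are the $\tau^{(b,r)}$ with $b\in S$, $r\ge0$, and exactly one further trace, which is of type $\mathrm{II}_1$.*

*If no two of the maps agree on a nonempty open subset of $K$, then $\varepsilon_n$ decays exponentially, so Theorem A applies. This is the case for every system of invertible affine contractions with distinct restrictions to $K$.*

For example, take the four maps of $[0,1]^2$ that act in each coordinate by $t\mapsto\alpha t$ or $t\mapsto1-\alpha t$, where $1/2<\alpha<1$. The branch set is uncountable, there is no left inverse, and the open set condition fails. Theorem B gives all the traces.

**Theorem C.** *There is a system of sixteen bi-Lipschitz contracting $C^\infty$ diffeomorphisms of $\mathbb R^2$ with $\varepsilon_n=O((\log n)/n)$ and the following property. The simplex $T(\mathcal F)$ has a closed face affinely homeomorphic to the Poulsen simplex, all of whose extreme points are of type $\mathrm{II}_1$. In particular, every metrizable Choquet simplex is a closed face of $T(\mathcal F)$.*

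Thus $o$ cannot be replaced by $O$ in Theorem A, and "analytic" cannot be replaced by "$C^\infty$" in Theorem B.

Section 2 is a reduction to measures using the methods of [EL], [LN] and [KW2]. The new arguments are in Sections 3–5.

## 2. Traces as sequences of measures

For bounded Borel functions $g$ on $K$, put
$$Lg(y)=\sum_i\frac{g(\gamma_iy)}{e_i(y)},\qquad d_n=L^n1.$$
Thus $Lg(y)$ is the sum of $g$ over the *set* $\{\gamma_1y,\dots,\gamma_Ny\}$. Let $F=L^*$ be the dual operator on finite measures. We use three standard facts.

**(F1)** Let $\mathcal K_n=\mathcal K(X^{\otimes n})$, with $\mathcal K_0=C(K)$, and let $\mathcal F_n=\mathcal K_0+\dots+\mathcal K_n\subset\mathcal L(X^{\otimes n})$, using the embeddings $T\mapsto T\otimes1$. Then $\mathcal F=\overline{\bigcup_n\mathcal F_n}$, and $\mathcal K_n$ is an ideal of $\mathcal F_n$. Moreover
$$\mathcal F_n\cap\mathcal K_{n+1}=\mathcal K(X^{\otimes n}J),$$
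where $J$ is the ideal of functions that act compactly on $X$ ([P]; [Ka, §5]). By [IKW, Proposition 4.4], $J=C_0(K\setminus S)$.

**(F2)** Let $\mu$ be a finite positive measure and $(u_k)$ a countable basis (tight frame) of $X^{\otimes n}$. Then
$$\mathrm{Tr}^n_\mu(T)=\sum_k\mu\big((u_k|Tu_k)\big)$$
is a finite trace on $\mathcal L(X^{\otimes n})$, independent of the basis. It is the canonical extension of its restriction to $\mathcal K_n$, and
$$\mathrm{Tr}^n_\mu(\theta_{\xi,\eta})=\mu((\eta|\xi)),\qquad \mathrm{Tr}^{n+1}_\mu(T\otimes1)=\mathrm{Tr}^n_{F\mu}(T).$$
See [LN, §1] and, for the formula for $F$, [IKW, Theorem 4.2].

**(F3)** Let $\mathcal A=\mathcal B+\mathcal I$ be a unital C\*-algebra, with $\mathcal B$ a unital subalgebra and $\mathcal I$ an ideal. Finite traces $\tau$ on $\mathcal B$ and $\varphi$ on $\mathcal I$ have a common extension to a finite trace on $\mathcal A$ if and only if they agree on $\mathcal B\cap\mathcal I$ and the canonical extension of $\varphi$ is at most $\tau$ on $\mathcal B_+$ ([EL, Proposition 12.5]; [KW2, Lemma 5.4]).

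**Proposition 2.1.** *The formulas $\tau|_{\mathcal K_n}=\mathrm{Tr}^n_{\mu_n}$ give a linear bijection between finite traces $\tau$ on $\mathcal F$ and sequences $(\mu_n)_{n\ge0}$ of finite positive measures on $K$ such that each*
$$\nu_n:=\mu_n-F\mu_{n+1}$$
*is positive and carried by $S$. On $T(\mathcal F)$ this map is a homeomorphism onto its image, for termwise weak\* convergence.*

*Proof.* Let $\zeta\in X^{\otimes n}$ be the tensor power of the constant function $N^{-1/2}$, so that $(\zeta|\zeta)=1$. Given $\tau$, put $\mu_n(a)=\tau(\theta_{\zeta a,\zeta})$. Since $\theta_{\xi,\eta}=\theta_{\xi,\zeta}\theta_{\zeta,\eta}$, the trace property gives $\tau(\theta_{\xi,\eta})=\mu_n((\eta|\xi))$. So $(\mu_n)$ determines $\tau$.

Apply (F3) to $\mathcal F_n+\mathcal K_{n+1}$ and evaluate at $\theta_{\zeta a,\zeta}$. This gives $F\mu_{n+1}(a)\le\mu_n(a)$ for $a\ge0$, with equality for $a\in J$.

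Conversely, let $(\mu_n)$ be as in the statement, and suppose that $\tau$ has been constructed on $\mathcal F_n$. A positive functional dominates the canonical extension of its restriction to an ideal. Hence on $(\mathcal F_n)_+$,
$$\tau\ge\mathrm{Tr}^n_{\mu_n}\ge\mathrm{Tr}^n_{F\mu_{n+1}}=\mathrm{Tr}^{n+1}_{\mu_{n+1}}(\,\cdot\otimes1).$$
Equality holds on $\mathcal K(X^{\otimes n}J)$, because $\nu_n$ annihilates $J$. By (F3), $\tau$ extends to $\mathcal F_{n+1}$ as required. All these traces have norm $\mu_0(K)$, so they define a trace on $\mathcal F$.

The last assertion holds because the map is continuous and injective on a compact space. ∎

For $b\in S$ and $r\ge0$, let $\tau^{(b,r)}$ be the tracial state with
$$\mu_n=F^{r-n}\delta_b/d_r(b)\quad(n\le r),\qquad\mu_n=0\quad(n>r).$$
It vanishes on the ideal $\overline{\sum_{n>r}\mathcal K_n}$. On $\mathcal F_r$ it is the normalized trace on the fibre of $X^{\otimes r}$ at $b$. This fibre has dimension $\mathrm{Tr}^r_{\delta_b}(1)=d_r(b)$, and $\mathcal K_r$ acts irreducibly on it. So $\tau^{(b,r)}$ is extreme, with GNS algebra $M_{d_r(b)}(\mathbb C)$.

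A trace is of *infinite type* if all $\nu_n$ vanish. The tracial states of infinite type form a face $T_\infty$ of $T(\mathcal F)$. If $\mu_H(C)=0$, then $F\mu_H=N\mu_H$, and $\mu_n=N^{-n}\mu_H$ defines $\tau^\infty\in T_\infty$. Under the assumptions of [KW2], these are the traces constructed there.

**Proposition 2.2.** *For any system, every finite trace is uniquely of the form*
$$\tau=\sum_{r\ge0}\int_S\tau^{(b,r)}\,d\kappa_r(b)+\tau',$$
*with $\kappa_r\ge0$, $\sum_r\kappa_r(S)<\infty$, and $\tau'$ of infinite type. The extreme tracial states are the $\tau^{(b,r)}$ and the extreme points of $T_\infty$. The latter are of type $\mathrm{II}_1$.*

*Proof.* For fixed $n$, the measures $F^{k-n}\mu_k$ decrease as $k\to\infty$. They therefore converge in norm to a measure $\mu_n'$, and
$$\mu'_n=F\mu'_{n+1},\qquad\mu_n=\sum_{r\ge n}F^{r-n}\nu_r+\mu_n'.$$
This is the decomposition, with $\kappa_r=d_r\nu_r$. Computing $\nu_r$ from any such decomposition gives $\nu_r=\kappa_r/d_r$, which proves uniqueness. The description of the extreme points follows.

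If $\tau\in T_\infty$ and $|w|=n$, then
$$\mu_0(K_w)=\mu_n(L^n1_{K_w})\ge\mu_n(K)>0.$$
So $\tau$ is faithful on the infinite-dimensional algebra $C(K)$. If $\tau$ is extreme, its GNS factor is finite and infinite-dimensional, hence of type $\mathrm{II}_1$. ∎

It remains to study $T_\infty$, that is, the solutions of $\mu_n=F\mu_{n+1}$ with $\mu_0(K)=1$.

## 3. Proof of Theorem A

We compare $L$ with a Markov operator. The extra generality in the next lemma is needed in Section 4.

Let $D\subset K$ be Borel. Let $p_i,s_i$ be Borel functions on $K$ with $p_i\ge0$, $\sum_ip_i=1$, $1/N\le s_i\le1$, and $s_i=1$ off $D$. Put
$$Pg=\sum_ip_i\,(g\circ\gamma_i),\qquad Wg=\sum_ip_is_i\,(g\circ\gamma_i).$$
Norms of functions in this section are supremum norms.

**Lemma 3.1.** *We have*
$$W^n1\ge N^{-\sum_{k<n}P^k1_D}.\tag{1}$$
*Let $m_n$ be nonzero finite positive measures with $m_n=W^*m_{n+1}$, and put $M_n=m_n(K)$. Then $M_n$ is nondecreasing, and for all $n,t\ge0$ and bounded Borel $g\ge0$,*
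$$m_n(g)\le M_{n+t}\|P^tg\|,\tag{2}$$
$$\log\frac{M_n}{M_0}\le(\log N)\,\frac{M_{n+t}}{M_n}\sum_{k=0}^{n-1}\|P^{k+t}1_D\|.\tag{3}$$
*If $m_n(D)=0$ for all $n$, and $\pi$ is a probability measure with $P^tg\to\pi(g)$ uniformly for every $g\in C(K)$, then $m_n=M_0\pi$ for all $n$.*

*Proof.* Run the Markov chain with transition operator $P$ from $y$, and let $V$ count its visits to $D$ at times $0,\dots,n-1$. By Jensen's inequality,
$$W^n1(y)\ge\mathbb E\,N^{-V}\ge N^{-\mathbb EV},$$
which is (1). Monotonicity of $M_n$ and (2) follow from $W\le P$.

Integrate (1) against $m_n/M_n$ and apply Jensen's inequality again. Since $m_n(W^n1)=M_0$, we get
$$\log(M_n/M_0)\le(\log N)\,M_n^{-1}\sum_{k<n}m_n(P^k1_D).$$
Now (2) gives (3).

If no $m_n$ charges $D$, then $m_n=P^*m_{n+1}$. Hence $M_n=M_0$, and $m_n(g)=m_{n+t}(P^tg)\to M_0\pi(g)$ as $t\to\infty$. ∎

For the rest of this section take $p_i=1/N$, $s_i=1/e_i$ and $D=C$. Then $W=L/N$. We have $\|P^n1_Z\|\le\varepsilon_n(Z)$ for closed $Z$, and $P^ng\to\mu_H(g)$ uniformly for continuous $g$.

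Given a trace in $T_\infty$, put $m_n=N^n\mu_n$. Lemma 3.1 applies with $M_0=1$. It suffices to prove
$$\mu_H(C)=0\quad\text{and}\quad m_k(C)=0\ \text{ for all }k.\tag{4}$$
Indeed, (4) gives $T_\infty=\{\tau^\infty\}$. It also shows that $C$ has empty interior, since $\mu_H$ has full support. So $S=B$, and Proposition 2.2 completes the proof.

**The case $\varepsilon_n=o((\log n)/n)$.** Clearly $\mu_H(C)=0$. Put
$$a_j=\log M_{2^j},\qquad\Delta_j=a_{j+1}-a_j\ge0.$$
By (3) with $t=0$,
$$a_j=O(j^2).\tag{5}$$

We improve this by choosing $n$ and $t$ in (3) so that $M_{n+t}/M_n$ is bounded. Let
$$q=\lfloor\Delta_j\rfloor+1,\qquad t=\lfloor2^j/q\rfloor.$$
By (5), $t\to\infty$ as $j\to\infty$, and $2^{j+1}\le4qt$ for large $j$.

The product of the ratios $M_{n+t}/M_n$ over $n=2^j+it$, $0\le i<q$, is at most $\exp\Delta_j$. So one of these ratios is at most $3$. For that $n$, (3) gives
$$a_j\le\log M_n\le3(\log N)\,2^{j+1}\varepsilon_t\le12(\log N)\,q\,t\varepsilon_t.$$
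Since $t\varepsilon_t=o(\log t)=o(j)$, there are numbers $\eta_j\to0$ with
$$a_j\le\eta_j\,j\,(1+\Delta_j).\tag{6}$$

Suppose that $a_j\ge j/4$ for all large $j$. Then $\eta_jj\le a_j/2$ for large $j$, and (6) gives $a_j\le2\eta_jj\Delta_j$. Hence $a_{j+1}\ge(1+3/j)a_j$ for large $j$. This forces $\liminf a_j/j^3>0$, contradicting (5).

Therefore $M_{2^j}\le\exp(j/4)\le2^{j/2}$ for infinitely many $j$. Along these $j$, (2) gives
$$m_k(C)\le2^{j/2}\,\varepsilon_{2^j-k}\longrightarrow0.$$
This proves (4).

**The case of countable $C$.** Choose $\ell$ such that two cylinders of length $\ell$ are disjoint. By injectivity, every $K_w$ contains two disjoint cylinders $K_{wu},K_{wv}$ with $|u|=|v|=\ell$. So for every $z\in K$,
$$\varepsilon_n(\{z\})\le(1-N^{-\ell})^{\lfloor n/\ell\rfloor}.$$
Thus $\mu_H$ has no atoms, so $\mu_H(C)=0$ and $\varepsilon_n\to0$. By (3) with $t=0$, $\log M_n=o(n)$. By (2),
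$$m_k(\{z\})\le M_n\,\varepsilon_{n-k}(\{z\})\longrightarrow0.$$
This proves (4).

**The open set condition.** Let $V\subset K$ be nonempty and open, with the sets $\gamma_i(V)$ pairwise disjoint and contained in $V$. Then $V\cap C=\emptyset$. Choose a nonempty word $u$ with $K_u\subset V$. If $w$ contains $u$ as a block of consecutive letters, then $K_w\subset V$. Hence
$$\varepsilon_n\le(1-N^{-|u|})^{\lfloor n/|u|\rfloor}.$$
This completes the proof of Theorem A. ∎

## 4. Analytic systems

The main step is to show that analytic zero sets meet exponentially few cylinders. We show that such a set has a hole at half of all scales. The passage from holes to decay is the mean porosity idea of Koskela and Rohde [KR], in symbolic form.

**Lemma 4.1.** *Let the system be analytic, and let $f$ be real-analytic near $K$. Let $Z$ be the zero set of $f$ in $K$, and $Z^\circ$ its interior in $K$.*

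*(a) The set $Z^\circ$ is closed.*

*(b) Let $\mathbb P$ be a probability measure on $\Sigma^{\mathbb N}$ with $\mathbb P[wi]\ge\alpha\mathbb P[w]$ for some $\alpha>0$ and all words $w$ and letters $i$. Then*
$$\mathbb P\{\omega:K_{\omega_1\cdots\omega_n}\cap(Z\setminus Z^\circ)\neq\emptyset\}$$
*decays exponentially in $n$.*

*Proof.* **Step 1: a minimal manifold.** Let $m$ be the least integer such that some nonempty open subset of $K$ lies in an $m$-dimensional analytic submanifold of $\mathbb R^d$. There are an open set $O$ meeting $K$ and an analytic submersion $\Phi:O\to\mathbb R^{d-m}$ that vanishes on $K\cap O$.

Choose $u$ with $K_u\subset O$. Then $\Psi=\Phi\circ\gamma_u$ is an analytic submersion on a neighbourhood of $K$, and it vanishes on $K$. So $K$ lies in the $m$-dimensional analytic manifold $\mathcal M=\Psi^{-1}(0)$. We claim:

$(*)$ *An analytic function on $\mathcal M$ near $x\in K$ that vanishes on $K$ near $x$ vanishes on $\mathcal M$ near $x$.*

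Suppose not. On a small connected chart $\mathcal M'$ around $x$, the function vanishes to finite positive order at every point of $K\cap\mathcal M'$. Let $r$ be the least such order, attained at $x'$. Some partial derivative of order $r-1$ vanishes on $K\cap\mathcal M'$ and has nonzero differential at $x'$. So near $x'$, the set $K$ lies in an analytic manifold of dimension $m-1$. This contradiction proves $(*)$.

If $x\in\overline{Z^\circ}$, then by $(*)$ the function $f$ vanishes on a nonempty open subset of a connected neighbourhood of $x$ in $\mathcal M$. It then vanishes on that whole neighbourhood. This proves (a).

Applying $(*)$ to $\Psi\circ\gamma_i$ shows that $\gamma_i$ maps a neighbourhood of $K$ in $\mathcal M$ into $\mathcal M$. It is a local diffeomorphism there, because $D\gamma_i$ is invertible.

**Step 2: a lower bound.** Let $U$ be the $\delta$-neighbourhood of $K$ in $\mathbb C^d$. For small $\delta$, the function $f$ and the maps $\gamma_i$ extend to bounded holomorphic maps on $U$, with $\|D\gamma_i\|\le c<1$. Then $\gamma_i(U)$ lies in the $c\delta$-neighbourhood of $K$.

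Consider the Banach space
$$Q=H^\infty(U)/\{g:g|_K=0\}.$$
Its norm dominates the supremum norm on $K$. The operators $T_ig=g\circ\gamma_i$ on $Q$ have norm at most $1$, and they are compact by Montel's theorem.

We may assume $Z\setminus Z^\circ\neq\emptyset$. We claim that there is $\Lambda>1$ such that
$$\|f\circ\gamma_w\|_Q\ge\Lambda^{-|w|}\|f\|_Q>0\quad\text{whenever }K_w\not\subset Z^\circ.\tag{7}$$

At each point of the compact set $K\setminus Z^\circ$, the germ of $f|_{\mathcal M}$ is nonzero. By compactness there is $p$ such that its $p$-jet $j^p_xf$ is nonzero at every such point. Fix a continuous norm on the bundle of $p$-jets of complex functions on $\mathcal M$. Then $|j_x^pf|\ge c_0>0$ on $K\setminus Z^\circ$.

Pullback by $\gamma_i$ is a linear isomorphism from jets at $\gamma_iy$ to jets at $y$, and it depends continuously on $y\in K$. So its inverse has norm at most a constant $\Lambda_0$. Hence
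$$|j^p_y(f\circ\gamma_w)|\ge c_0\Lambda_0^{-|w|}\quad\text{if }\gamma_wy\notin Z^\circ.$$
By $(*)$, the jet $j_y^pg$ depends only on the class of $g$ in $Q$. Cauchy's estimates therefore give $|j_y^pg|\le c_1\|g\|_Q$, uniformly in $y\in K$. This proves (7).

**Step 3: holes at half of the scales.** Let $\mathcal C$ be the set of unit vectors of $Q$ that lie in the closure of $\bigcup_iT_i\{g:\|g\|_Q\le\Lambda^2\}$. This set is compact.

Each $g\in\mathcal C$ is a nonzero continuous function on $K$, so it has no zero on some cylinder. Having no zero on a given cylinder is an open condition in $Q$. Hence there is $k\geq1$ such that every $g\in\mathcal C$ has no zero on some cylinder of length $k$.

Call a word $u$ *porous* if $K_{uv}\cap Z=\emptyset$ for some $v\in\Sigma^k$, and fix one such $v=v(u)$.

Suppose that $|w|=n$ and that $K_w$ meets $Z\setminus Z^\circ$. Put $f_j=f\circ\gamma_{w_1\cdots w_j}$, so that $f_j=T_{w_j}f_{j-1}$. The norms $\|f_j\|_Q$ are nonincreasing. By (7), at least $n/2$ of the indices $j\in\{1,\dots,n\}$ satisfy
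$$\|f_j\|_Q\ge\Lambda^{-2}\|f_{j-1}\|_Q.$$
For these indices $f_j/\|f_j\|_Q\in\mathcal C$, so $w_1\cdots w_j$ is porous.

**Step 4: counting.** Reveal $\omega$ one letter at a time. Let $j_1\ge1$ be the first time at which the revealed word is porous, and let $j_{s+1}$ be the first such time that is at least $j_s+k$. At each of these stopping times, if $u$ is the revealed word, the next $k$ letters spell $v(u)$ with conditional probability at least $\alpha^k$.

On the event in (b), Step 3 shows that at least $n/(2k)-1$ of these trials are completed by time $n$, and all of them fail. So the event has probability at most $(1-\alpha^k)^{n/(2k)-1}$. ∎

### Proof of Theorem B

Apply Lemma 4.1 to the functions $|\gamma_i-\gamma_j|^2$, with zero sets $Z_{ij}\subset K$. Put
$$D=\bigcup_{i,j}(Z_{ij}\setminus Z_{ij}^\circ),\qquad e_i^0(y)=\#\{j:y\in Z_{ij}^\circ\},\qquad L_0g=\sum_i\frac{g\circ\gamma_i}{e_i^0}.$$
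By part (a), the functions $e_i^0$ are locally constant. Also $1\le e_i^0\le e_i$, and $e_i^0=e_i$ off $D$.

We use the Ruelle–Perron–Frobenius theorem for contractive systems with positive Dini-continuous weights [FL, Theorem 1.1]. It gives $\lambda>0$, a continuous function $\varphi>0$ and a probability measure $\pi$ such that
$$L_0\varphi=\lambda\varphi,\qquad L_0^*\pi=\lambda\pi,\qquad\pi(\varphi)=1,$$
and $\lambda^{-n}L_0^ng\to\pi(g)\varphi$ uniformly for each $g\in C(K)$.

Write $L_0^ng=\sum_{|w|=n}q_w\,(g\circ\gamma_w)$, so that $q_{wi}=(q_w\circ\gamma_i)/e_i^0$. Each $q_w(y)$ is a product of factors in $[1/N,1]$. Only a bounded number of these factors depend on $y$, since the $e_i^0$ are constant on all sufficiently long cylinders. So there is a constant $R$ with $q_w(y)\le Rq_w(y')$ for all $w,y,y'$.

Since $\sum_iq_{wi}=L_0q_w$, the formula $\mathbb P[w]=\lambda^{-|w|}\pi(q_w)$ defines a probability measure on $\Sigma^{\mathbb N}$. It satisfies
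$$\mathbb P[wi]\ge(\lambda NR)^{-1}\mathbb P[w],\qquad\lambda^{-|w|}q_w\le R\,\mathbb P[w].$$
By Lemma 4.1(b), $\sup_K\lambda^{-n}L_0^n1_D$ decays exponentially. In particular $\pi(D)=0$, so $F\pi=\lambda\pi$. Thus $\mu_n=\lambda^{-n}\pi$ defines an element of $T_\infty$.

For uniqueness, take any element $(\mu_n)$ of $T_\infty$ and apply Lemma 3.1 with
$$p_i=\frac{\varphi\circ\gamma_i}{\lambda\varphi e_i^0},\qquad s_i=\frac{e_i^0}{e_i},\qquad m_n=\lambda^n\varphi\mu_n.$$
Here $P^ng=L_0^n(\varphi g)/(\lambda^n\varphi)$. So $\|P^n1_D\|$ decays exponentially, and $P^ng\to\pi(\varphi g)$ uniformly for continuous $g$.

By (3) with $t=0$, the masses $M_n$ are bounded. By (2), $m_n(D)=0$. The last part of Lemma 3.1 now gives $m_n=M_0\varphi\pi$. Since $\mu_0(K)=1$, we get $\mu_n=\lambda^{-n}\pi$. So $T_\infty$ is a single point, and Proposition 2.2 gives the first assertion.

If $Z_{ij}^\circ=\emptyset$ for all $i\ne j$, then $D=C$. Lemma 4.1(b) for the uniform Bernoulli measure shows that $\varepsilon_n$ decays exponentially.

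Finally, invertible affine maps $\gamma_i$ carry the affine span of $K$ into itself, hence onto itself. So every cylinder has the same affine span as $K$, and two affine maps that agree on a cylinder agree on $K$. ∎

The proof also gives, for all analytic systems, the classification of KMS states obtained in [MMS] for systems with a finite Markov partition.

**Corollary 4.2.** *For an analytic system, let $\lambda$ be as above and let $\beta>0$. The gauge action on $\mathcal O_\gamma$ has no $\beta$-KMS state if $\beta<\log\lambda$, and exactly one if $\beta=\log\lambda$. If $\beta>\log\lambda$, the extreme $\beta$-KMS states are in bijection with $S$.*

*Proof.* By [LN] (see [IKW, §3]), the extreme $\beta$-KMS states are of two kinds. They correspond to the extreme probability solutions of $F\mu=\exp(\beta)\mu$, and to the points $b\in S$ with $\sum_n\exp(-\beta n)d_n(b)<\infty$.

A solution $\mu$ gives the element $(\exp(-\beta n)\mu)_n$ of $T_\infty$. So one exists exactly when $\beta=\log\lambda$, and it is $\pi$. By (1), the functions $W^n1=L^n\varphi/(\lambda^n\varphi)$ lie between a positive constant and $1$. Hence $d_n\asymp\lambda^n$ uniformly, and the series converges exactly when $\beta>\log\lambda$. ∎

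## 5. Proof of Theorem C

We first show that any closed subset of a full shift can be used to penalize paths. We then choose the penalties so that they confine paths to a copy of a given Bratteli diagram. Producing non-uniqueness through a hierarchy of scales is in the spirit of Bramson and Kalikow [BK].

### Step 1. From a closed set to a planar system

Let $A=(\mathbb Z/2)^3$, with its elements numbered $0,\dots,7$. Let $\Omega=A^{\{0,1,2,\dots\}}$, with shift $\sigma$. Identify $\Omega$ with the Cantor set generated by the maps $s\mapsto(s+2a)/16$, so that these maps become $\omega\mapsto a\omega$.

Given a closed set $Z\subset\Omega$, choose $f\in C^\infty(\mathbb R)$ with zero set $Z$ and $|f'|\le1$. Define
$$\gamma_{a,\pm}(s,t)=\Big(\frac{s+2a}{16},\ \frac t2\pm f\Big(\frac{s+2a}{16}\Big)\Big).$$
These are bi-Lipschitz diffeomorphisms of $\mathbb R^2$ with Lipschitz constant at most $9/16$. Let $K$ be their attractor and $p:K\to\Omega$ the first coordinate.

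The only coincidences at $(\omega,t)\in K$ are $\gamma_{a,+}(\omega,t)=\gamma_{a,-}(\omega,t)$ for those $a$ with $a\omega\in Z$. Let $\beta_n$ be the proportion of length-$n$ cylinders of $\Omega$ that meet $Z$. Then
$$\varepsilon_n\le8\beta_{n+1}.\tag{8}$$

Put
$$\chi=1-\tfrac121_Z,\qquad\chi_n=\prod_{k<n}\chi\circ\sigma^k,\qquad\mathcal Rg(\omega)=\sum_a\chi(a\omega)g(a\omega).$$
For $v\in K$ with $p(v)=\omega$, we have
$$Lg(v)=\sum_a\chi(a\omega)\big(g(\gamma_{a,+}v)+g(\gamma_{a,-}v)\big).$$

Let $H_n=A^n$ act on $\Omega$ by addition in the first $n$ coordinates, and let $H=\bigcup_nH_n$. Call a finite positive measure $\rho$ on $\Omega$ *Gibbs* if $\rho/\chi_n$ is $H_n$-invariant for every $n$.

For a bounded Borel function $g$ on $K$, let $\bar g(\omega)$ be the mean value of $g$ at the point with address $\omega$ and independent fair random signs. If $g$ is continuous, so is $\bar g$.

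**Lemma 5.1.** *The map $(\mu_n)\mapsto\rho=p_*\mu_0$ is a linear bijection from finite traces of infinite type onto Gibbs measures. Its inverse is given by*
$$\mu_n(g)=16^{-n}\int\frac{\bar g\circ\sigma^n}{\chi_n}\,d\rho.\tag{9}$$

*Proof.* For any finite measure $\rho'$ on $\Omega$,
$$(\mathcal R^*)^n\rho'=\chi_n\cdot(\text{counting measure on }A^n\otimes\rho').$$
So Gibbs measures $\rho$ correspond bijectively to sequences with $\rho_n=\mathcal R^*\rho_{n+1}$, through $\rho_0=\rho$ and $\rho_n=8^{-n}\sigma^n_*(\rho/\chi_n)$.

We have
$$L(g\circ p)=2(\mathcal Rg)\circ p,\qquad\overline{Lg}=2\mathcal R\bar g,$$
for $g$ on $\Omega$ and on $K$ respectively. By the first identity, a trace of infinite type gives such a sequence, $\rho_n=2^np_*\mu_n$. By the second, every such sequence arises in this way, from $\mu_n(g)=2^{-n}\rho_n(\bar g)$.

It remains to show that this lift is the only one. For Lipschitz $g$, contraction gives
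$$|L^kg-2^k(\mathcal R^k\bar g)\circ p|\le\mathrm{Lip}(g)\,\mathrm{diam}(K)\,(9/16)^k\,L^k1.$$
Integrate against $\mu_{n+k}$ and let $k\to\infty$. Since $\mu_{n+k}(L^k1)=\mu_n(K)$, we obtain $\mu_n(g)=2^{-n}\rho_n(\bar g)$. ∎

### Step 2. The set $Z$

We need an elementary estimate on runs.

**Lemma 5.2.** *Let $V$ count the occurrences of $0^k$ in a uniformly random binary word of length $\ell\ge2k$, where $k\geq1$. Then*
$$4^{-\ell2^{-k}}\le\Pr(V=0)\le\mathbb E\,2^{-V}\le\exp(-\ell2^{-k}/16).$$

*Proof.* The events "$0^k$ does not occur at position $i$" are increasing. Harris's inequality gives $\Pr(V=0)\ge(1-2^{-k})^\ell\ge4^{-\ell2^{-k}}$.

In a block of length $2k$, the $k$ possible occurrences of $10^k$ are mutually exclusive. So the block contains $0^k$ with probability at least $k2^{-k-1}$. The word contains at least $\ell/(4k)$ disjoint such blocks. Hence $\mathbb E\,2^{-V}\le(1-k2^{-k-2})^{\ell/(4k)}$. ∎

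Every metrizable Choquet simplex is the trace simplex of a unital AF algebra [G, Bl]. Equivalently, it is the simplex of tail-invariant probability measures on the path space of a rooted Bratteli diagram. Fix such a diagram for the Poulsen simplex, with finite edge sets $E_1,E_2,\dots$ and every vertex reachable from the root.

Encode the edges in $E_l$ by distinct binary words of a common length $\ell_l$, all beginning with the *marker* $0^l10^l$. Choose integers $20\le j(1)<j(2)<\cdots$ with
$$\ell_1+\dots+\ell_l\le j(l).$$
Let $I_j$ be the integer interval $[2^j,2^{j+1})$, and let $D_l$ consist of the first $\ell_l$ positions of $I_{j(l)}$.

Write $\omega\in\Omega$ as a triple $(x,y,z)$ of binary sequences. For $j\ge20$, let $Y_j$ be the set of $\omega$ satisfying both of the following conditions:

* For every $i\ge j$, the word $y|_{I_i}$ does not contain $0^{i-6}$.
* For every $l$ with $j(l)\ge j$, the word $z|_{D_l}$ encodes an edge of $E_l$, and these edges form a path.

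The sets $Y_j$ are compact and increasing, and $Y_j$ is relatively clopen in $Y_{j+1}$. Membership in $Y_j$ depends only on the coordinates of $y$ and $z$ at positions $\ge2^j$. Put
$$Y=Y_{20},\qquad Y^*=\bigcup_jY_j,\qquad Y'=\{\omega\in Y^*:x\text{ is not eventually }0\}.$$
Both $Y^*$ and $Y'$ are $H$-invariant.

For $j\ge20$, let $k_j=\lfloor j-13-\log_2j\rfloor$. These integers are positive and nondecreasing, they tend to infinity, and
$$2^{13}j2^{-j}\le2^{-k_j}\le2^{14}j2^{-j}.$$
For $j\geq20$ and $n\in I_{j-1}$, put
$$Z_n=\sigma^n\{\omega\in Y_{j+1}\setminus Y_j:\ x_n=\dots=x_{n+k_j-1}=0\}.$$
Finally, let
$$Z=\{\omega:x=000\cdots\}\cup\bigcup_nZ_n.$$
Each $Z_n$ is compact and $k_j\to\infty$, so $Z$ is closed.

### Step 3. The size of $Z$

Let $n\in I_{j-1}$ and $(x,y,z)\in Z_n$. Then $x$ begins with $0^{k_j}$. For $i>j$ we have $n<2^{i-1}$, so
$$[2^i,2^i+2^{i-1})\subset I_i-n.$$
Hence $y$ has no occurrence of $0^{i-6}$ in $[2^i,2^i+2^{i-1})$.

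These conditions are the same for all $n\in I_{j-1}$. They are independent under the uniform Bernoulli measure. By Lemma 5.2, each condition on $y$ has probability at most $\exp(-2)<1/4$.

Fix $r\ge20$. We use these conditions for $j\le r$ and $j<i\le r$. At all remaining points of $Z$, the sequence $x$ begins with $0^{k_r}$. Therefore
$$\beta_{2^{r+1}}\le2^{-k_r}+\sum_{j=20}^r2^{-k_j}4^{-(r-j)}=O(r2^{-r}).$$
Since $\beta_n$ is nonincreasing, (8) gives $\varepsilon_n=O((\log n)/n)$.

### Step 4. The Gibbs measures carried by $Y'$

Let $\omega\in Y'$ and suppose that $\sigma^k\omega\in Z_n$. We claim that $k=n$. Indeed, $\sigma^k\omega=\sigma^n\omega'$ for some $\omega'\in Y^*$. For all large $l$, both $z$ and $z'$ carry the marker $0^l10^l$ at the start of $D_l$. If $0<|k-n|\le l$, the central $1$ of one marker is matched with a $0$ of the other, which is impossible.

So on $Y'$, the infinite product $\lim_n\chi_n$ equals the function $\vartheta$ defined on $Y^*$ by
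$$\vartheta=1\ \text{ on }Y,\qquad\vartheta=2^{-\#\{n\in I_{j-1}\,:\,x_n=\dots=x_{n+k_j-1}=0\}}\ \text{ on }Y_{j+1}\setminus Y_j.$$
Likewise, on $Y'$ the quotient $\vartheta/\chi_n$ equals the function $\vartheta_n$ obtained by counting only positions $\ge n$ in this formula. The function $\vartheta_n$ is positive, continuous on each $Y_j$, and at most $2^n\vartheta$. On $Y'$ it equals $\prod_{k\ge n}\chi\circ\sigma^k$, which is $H_n$-invariant. Consequently,
$$\text{a finite measure }\rho\text{ carried by }Y'\text{ is Gibbs}\iff\rho/\vartheta\text{ is }H\text{-invariant}.\tag{10}$$

Call a finite positive measure $\nu$ on $Y$ *invariant* if $\nu(E+h)=\nu(E)$ whenever $h\in H$ and both $E$ and $E+h$ are Borel subsets of $Y$. Let $\Delta$ be the set of invariant probability measures.

The space $Y$ is the product of the Bratteli path space with a countable product of finite sets, namely the free coordinates and the allowed words $y|_{I_i}$. Invariance forces a measure to be the product of a tail-invariant measure on the path space with the uniform product measure. Conversely, every such product is invariant. So $\Delta$ is the Poulsen simplex.

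Let $\mathrm{Av}_j$ denote averaging over $H_{2^j}$, and put $\psi_j=\mathrm{Av}_j1_Y$. This function is continuous on $Y_j$, and
$$\psi_j\ge2^{-129j}\quad\text{on }Y_j.\tag{11}$$
To see this, resample the first $2^j$ coordinates of a point of $Y_j$. By Lemma 5.2, each condition on $y|_{I_i}$ with $20\le i<j$ holds with probability at least $4^{-64}$, independently. At most $j$ of the resampled coordinates of $z$ lie in the sets $D_l$. At least one assignment of them completes the given path back to the root. This proves (11).

In particular $Y^*=Y+H$. So each invariant $\nu$ extends uniquely to an $H$-invariant measure $\tilde\nu$ on $Y^*$: partition $Y^*$ into countably many Borel pieces, and translate each piece into $Y$. For $g\in C(Y_j)$, invariance gives
$$\int_{Y_j}g\,d\tilde\nu=\int_Y\frac{\mathrm{Av}_jg}{\psi_j}\,d\nu.\tag{12}$$
Thus $\tilde\nu|_{Y_j}$ depends weak\* continuously on $\nu$, and $\tilde\nu(Y_j)\le2^{129j}\nu(Y)$.

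The restrictions of $\tilde\nu$ to $Y$ and to each $Y_{j+1}\setminus Y_j$ are finite, and they are invariant under finite changes of $x$. So their $x$-marginals are multiples of the fair coin measure. In particular, $\tilde\nu$ is carried by $Y'$. Lemma 5.2, with $\ell=2^{j-1}$ and $k=k_j$, gives
$$\int_{Y_{j+1}\setminus Y_j}\vartheta\,d\tilde\nu\le2^{129(j+1)}\exp(-256j)\,\nu(Y)\le2^{-j}\nu(Y).\tag{13}$$

By (10) and (13), $\vartheta\tilde\nu$ is a finite Gibbs measure carried by $Y'$, and its restriction to $Y$ is $\nu$. Conversely, let $\rho$ be a Gibbs measure carried by $Y'$. By (10), $\nu=\rho|_Y$ is invariant, and uniqueness of the extension gives $\rho=\vartheta\tilde\nu$.

Hence $\nu\mapsto\vartheta\tilde\nu$ is a linear bijection from the cone of invariant measures on $Y$ onto the cone of Gibbs measures carried by $Y'$.

### Step 5. The Poulsen face

Let $\tau^\nu$ be the trace that corresponds to $\vartheta\tilde\nu$ under Lemma 5.1. By (9), its measures are
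$$\mu_n^\nu(g)=16^{-n}\int_{Y^*}(\bar g\circ\sigma^n)\,\vartheta_n\,d\tilde\nu.$$
Fix $n$ and $g\in C(K)$. By (12), the integral over $Y_j$ is continuous in $\nu\in\Delta$. By (13) and $\vartheta_n\le2^n\vartheta$, the rest of the integral tends to $0$ uniformly on $\Delta$ as $j\to\infty$. So $\nu\mapsto\mu_n^\nu(g)$ is continuous.

Since $\tau^\nu(1)\ge1$, Proposition 2.1 shows that $\nu\mapsto\tau^\nu/\tau^\nu(1)$ is a continuous injection of $\Delta$ into $T(\mathcal F)$. Its image is
$$\Delta'=\{\tau\in T_\infty:p_*\mu_0\text{ is carried by }Y'\}.$$
This set is compact, being a continuous image of $\Delta$. It is a face of $T(\mathcal F)$, by its description and because $T_\infty$ is a face. As a closed face of the metrizable Choquet simplex $T(\mathcal F)$, it is itself such a simplex.

The map $\Delta\to\Delta'$ comes from a linear bijection of cones, so it preserves extreme points. Hence $\Delta'$ has more than one point, and its extreme points are dense in it. By Lindenstrauss, Olsen and Sternfeld [LOS], $\Delta'$ is the Poulsen simplex, and every metrizable Choquet simplex is affinely homeomorphic to one of its closed faces. Its extreme points are of type $\mathrm{II}_1$ by Proposition 2.2. This proves Theorem C. ∎

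**Remark.** Infinite-type KMS states do not detect these traces. Suppose only that $\mu_H(C)=0$, as in Theorem C, and let $\mu$ be a probability measure with $F\mu=\lambda\mu$. Apply Section 3 to $\mu_n=\lambda^{-n}\mu$. Then $M_n=(N/\lambda)^n$ is nondecreasing, and it is subexponential by (3). So $\lambda=N$. Now (2) gives $\mu(C)=0$, and hence $\mu=\mu_H$. The system of Theorem C therefore has exactly one KMS state of infinite type, while its core has continuum many extreme traces of infinite type.
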